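\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Kl}{K^{\le}}
\newcommand{\Vr}{V_{\varrho}}
\newcommand{\Vo}{V_{\varrho_0}}

\begin{document}

\title{Invariant manifolds of parabolic fixed points.\\
A short proof of the a posteriori theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the a posteriori theorem of
Baldom\'a, Fontich and Mart\'in on stable manifolds of parabolic fixed
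points, for finitely differentiable, smooth and analytic maps. The
parametrization is the limit of $F^{-k}\circ\Kl\circ R^k$. One inequality,
concerning a single step of this iteration, yields existence, uniqueness,
the derivatives and analyticity. When the normal terms have lower degree
than the contracting ones, it also improves the known regularity.

Three points of the original statement have to be made precise. We show by
examples that they are false if read literally.
\end{abstract}

\tableofcontents

\section{Introduction}

A fixed point of a map is parabolic when the derivative at the point is the
identity. Such points describe, among other things, the motions that reach
infinity with zero velocity in the three body problem \cite{McG,Mos}. Their
stable sets are governed by nonlinear terms, and the orbits in them converge
only at a polynomial rate.

Our aim is to give an elementary proof of the main theorem of Baldom\'a,
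Fontich and Mart\'in \cite[Theorem 2.4]{BFM1}, which produces a stable
manifold of any dimension from an approximate one.

One dimensional stable manifolds of analytic maps go back to McGehee
\cite{McG}, and higher dimensional ones were obtained in \cite{BF}. For
holomorphic maps see \cite{Hak}. The parametrization method \cite{CFL} was
brought to this problem in \cite{BFLM}, for curves of $\CC^r$ maps, and in
\cite{BFM1,BFM2}, for arbitrary dimension. It has since been extended to
parabolic tori \cite{BFM3} and to Banach spaces and lattices \cite{BMS}.
These two works keep the fixed point scheme of \cite{BFM1}. Both treat only
analytic systems, and both mention the length of the differentiable proof as
a reason.

In this method one is given a map $F$ and a pair $\Kl,R$ such that
$F\circ\Kl-\Kl\circ R=\OO(\|x\|^\ell)$, and one seeks $K$ close to $\Kl$ with
\begin{equation}\label{inv}
F\circ K=K\circ R .
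\end{equation}
The proof in \cite{BFM1} cuts the domain into shells and finds the
asymptotics of $R^k$ through Fatou coordinates. It then estimates $DR^k$,
$D^2R^k$ and products of matrices along orbits. With these bounds it
inverts, by means of series, one linear operator for each order of
differentiation. A contraction argument gives all derivatives but the last,
which is recovered separately. Several steps are referred to \cite{BFLM}.

We use none of these constructions, and simply iterate
$H\mapsto F^{-1}\circ H\circ R$. Let $N$ be the degree of the contracting
terms, and measure $j$-th derivatives at $x$ against $\|x\|^{\ell-N+1-j}$.
Then one step of the iteration multiplies the leading term by at most
$1-c\|x\|^{N-1}$ (Lemma~\ref{key}). This has two consequences. The gain
$c\|x\|^{N-1}$ absorbs the error, so the iterates stay bounded. Moreover, the
product of these factors along an orbit is zero, so the iterates converge.
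The argument is the same for every derivative, the last one included, and in
the complex domain.

Obtaining a conjugacy as a limit of backward and forward iterates is a
classical idea. See Sternberg \cite{Ste}, the wave operators of Nelson
\cite{Nel} and, for holomorphic parabolic maps, \cite{Viv}. Our induction on
the derivatives is modelled on the fiber contraction theorem of Hirsch and
Pugh \cite{HP}, although here there is no uniform contraction. From
\cite{BFM1} we take the setting, the rescaling of the normal variable, the
invariant complex sector and the use of \eqref{inv} to enlarge domains. No
result of these papers is used in the proof. We do not deal with the further
theorems of \cite{BFM1} on parameters and flows.

Section~\ref{sec:main} states the theorem and compares it with the original
one. The examples of Section~\ref{sec:ex} justify the differences, and are
not needed afterwards. The proof occupies
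Sections~\ref{sec:weak}--\ref{sec:an}.

\section{Main result}\label{sec:main}

\subsection{Set up}

Let $U$ be an open neighborhood of $0$ in $\RR^n\times\RR^m$ and let
$F:U\to\RR^{n+m}$ be a $\CC^r$ map, $r\le\infty$, of the form
\begin{equation}\label{F}
F(x,y)=\big(x+p(x,y)+f(x,y),\;y+q(x,y)+g(x,y)\big).
\end{equation}
Here $p,q$ are homogeneous polynomials of degrees $N,M\ge2$,
$f=\OO(\|(x,y)\|^{N+1})$ and $g=\OO(\|(x,y)\|^{M+1})$. We take $U$ so small
that $F$ is a diffeomorphism onto $F(U)$, and we write $G=F^{-1}$. The
subscripts $x,y$ denote components. All $\OO$ estimates refer to a
neighborhood of the origin.

Let $V\subset\RR^n$ be open and star-shaped with respect to $0$, that is,
$0\in\partial V$ and $\lambda V\subset V$ for $0<\lambda<1$. Put
$\Vr=\{x\in V:\|x\|<\varrho\}$ and
\[
W^{\rm s}_{V,\varrho}=\{z\in U: (F^k(z))_x\in\Vr\text{ for all }k\ge0,\
F^k(z)\to0\}.
\]
We fix norms in $\RR^n$, $\RR^m$ and a radius $\varrho_0>0$. With infima and
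suprema taken over $x\in\Vo$, we set
\begin{gather*}
a_p=\inf\frac{\|x\|-\|x+p(x,0)\|}{\|x\|^N},\qquad
b_p=\sup\frac{\|p(x,0)\|}{\|x\|^N},\\
A_p=\inf\frac{1-\|\Id+D_xp(x,0)\|}{\|x\|^{N-1}},\qquad
B_p=\sup\frac{\|\Id-D_xp(x,0)\|-1}{\|x\|^{N-1}},\\
B_q=\inf\frac{1-\|\Id-D_yq(x,0)\|}{\|x\|^{M-1}},\qquad
d_p=\begin{cases}a_p&\text{if }A_p\le0,\\ b_p&\text{if }A_p>0.\end{cases}
\end{gather*}
These numbers are finite by homogeneity. They remain fixed when we pass to
smaller radii. The hypotheses are those of \cite{BFM1}:
\begin{itemize}
\item[H1] $a_p>0$.
\item[H2] $q(x,0)=0$ on $\Vo$. Moreover, $B_q>0$ if $M<N$, and $B_q>-Na_p$
if $M=N$.
\item[H3] For some $a_V>0$ and all $x\in\Vo$,
$\operatorname{dist}(x+p(x,0),(\Vo)^c)\ge a_V\|x\|^N$.
\end{itemize}
A $\CC^1$ map on $\Vr$ is called $\CC^1$ \emph{at the origin} if its
derivative has a limit as $x\to0$ in $V$.

\subsection{A posteriori result}

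\begin{definition}\label{def}
Let $0\le s\le r$. A pair of $\CC^s$ maps $\Kl:\Vo\to\RR^{n+m}$,
$R:\Vo\to\RR^n$ is an \emph{approximate solution of order $\ell$ and class
$\CC^s$} if, writing $E=F\circ\Kl-\Kl\circ R$, for $0\le j\le s$ we have
\begin{equation}\label{approx}
\begin{gathered}
D^j\big(\Kl(x)-(x,0)\big)=\OO(\|x\|^{2-j}),\qquad
D^j\big(R(x)-x-p(x,0)\big)=\OO(\|x\|^{N+1-j}),\\
D^jE(x)=\OO(\|x\|^{\ell-j}).
\end{gathered}
\end{equation}
\end{definition}

For the analytic case we use the norm $\max\{\|\re x\|,\|\im x\|\}$ on
complex vectors, and the sectors
\[
\Omega(\varrho,\gamma)=\{x\in\mathbb C^n:\re x\in\Vr,\
\|\im x\|<\gamma\|\re x\|\}.
\]

\begin{theorem}\label{main}
Let $F$ be a $\CC^r$ map of the form \eqref{F} satisfying H1, H2 and H3. Let
$\Kl,R$ be an approximate solution of class $\CC^0$ and finite order
$\ell\le r$. Put
\[
\kappa=\ell-N+1,\qquad \theta=\max\{1-A_p/d_p,\,0\},
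\]
and assume that $\kappa>B_p/a_p$. Then the following holds for all small
$\varrho>0$.
\begin{enumerate}
\item[(i)] $R(\Vr)\subset\Vr$ and $R^k\to0$. There is a unique $K:\Vr\to U$
that solves \eqref{inv} and satisfies $K^>:=K-\Kl=\OO(\|x\|^\kappa)$. It is
continuous, $K=\lim_k G^k\circ\Kl\circ R^k$, and
$K(x)\in W^{\rm s}_{V,\varrho}$ whenever $K_x(x)\in\Vr$.
\item[(ii)] Let $s\le r$ be an integer such that the approximate solution is
of class $\CC^s$ and
\begin{equation}\label{cond}
s\,\theta<\kappa-B_p/a_p .
\end{equation}
Then $K$ is $\CC^s$ on $\Vr$ and $D^jK^>=\OO(\|x\|^{\kappa-j})$ for
$j\le s$. The radius $\varrho$ does not depend on $s$.
\item[(iii)] If (ii) applies with $s=1$, then $K$ and $R$ are $\CC^1$ at the
origin and $K_x$ is a local diffeomorphism. If, near $0$, the set $V$ is
convex or is a cone, then $K_x$ is injective.
\item[(iv)] Suppose that $F$ is real analytic and $A_p>b_p$. Suppose also
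that $\Kl,R$ extend holomorphically to some $\Omega(\varrho_0,\gamma_0)$ and
satisfy there \eqref{approx} for $j=0$ (the last bound, where $E$ is
defined). Then $K$ is real analytic.
\end{enumerate}
\end{theorem}

\subsection{Relation with the original statement}\label{sec:rel}

We refer to the arXiv version of \cite{BFM1}. Let
\[
\eta=1+N-\min\{N,M\},\qquad \theta_\eta=\max\{\eta-A_p/d_p,\,0\}\ge\theta .
\]
Theorem 2.4 there assumes that $\Kl,R$ are $\CC^{r^\le}$, with $r^\le\ge1$,
and that
\[
\ell_0:=N-1+B_p/a_p+\theta_\eta<\ell\le r .
\]
This implies \eqref{cond} for $s=1$. Besides existence, uniqueness, the
properties in (i) and (iii), and analyticity, it asserts that $K$ is $\CC^s$
for $s\le\min\{r,r^\le\}$ in three cases:
\begin{enumerate}
\item[(1)] $A_p\ge\eta d_p$;
\item[(2)] $A_p<\eta d_p$ and $s\,\theta_\eta<r-N+1-B_p/a_p$;
\item[(3)] $r=\infty$.
\end{enumerate}
That statement cannot be proved word for word, for the following reasons.

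\emph{The error.} Only the bound on $E$ itself is listed as a hypothesis.
The proof uses the bounds on $D^jE$ \cite[Section 7.1]{BFM1} and, in the
analytic case, bounds on a complex sector \cite[Section 9]{BFM1}. We have
made both explicit. Without them $K$ may fail to be differentiable
(Claim~\ref{ex1}). Item (i) does not need them.

\emph{The order.} Cases (2) and (3) presuppose that $\ell=r$. For general
$\ell$, the range obtained in \cite[Proposition 7.1]{BFM1} is
$s\,\theta_\eta<\kappa-B_p/a_p$. For $\ell<r$ both cases can fail
(Claim~\ref{ex2}).

\emph{Invertibility.} The map $K_x$ is said to be invertible. This is always
true locally. It is true globally for convex sets and cones, but not for
every star-shaped set (Claim~\ref{ex3}).

With these three points understood, Theorem~\ref{main} contains the original
one. Indeed, since $\theta\le\theta_\eta$, item (ii) covers the whole range
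of \cite[Proposition 7.1]{BFM1}. In particular it gives (1) for any $\ell$,
and (2) for $\ell=r$. It gives (3) if $A_p\ge d_p$, and also if
\eqref{approx} holds for every $\ell$. In the latter case, note that the
limit in (i) does not involve $\ell$, and that regularity near $0$ extends
to $\Vr$ by \eqref{spread} below.

When $M<N$ our result is stronger, because $\eta$ has been replaced by $1$.
For instance, no derivative is lost as soon as $A_p\ge d_p$.

\section{Examples}\label{sec:ex}

In this section $n=2$, $m=1$, $q=0$ and $M=N$, so H2 follows from H1. We use
the maximum norm and a small $\varrho_0$.

\subsection{The derivatives of the error}\label{sec:ex1}

Let
\[
\Phi(x)=\Big(\frac{x_1}{1+x_1},\frac{x_2}{(1+x_1)^4}\Big),\qquad
F(x,y)=(\Phi(x),y),
\]
and consider the sets $W=\{4|x_2|<x_1-x_1^2\}$ and $Q=\{4|x_2|<x_1\}$. We
have $N=2$ and $p=(-x_1^2,-4x_1x_2)$. On $Q$ the constants are $a_p=b_p=1$,
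$A_p=2$ and $B_p=5$, so that $\ell_0=6$. For small $x\in Q$, the function
$x_1-x_1^2-4|x_2|$ is at least $2x_1^2$ at the point $x+p(x)$. Hence $W$
contains the ball of radius $2x_1^2/5$ around that point, and H3 holds
whenever $W\subset V\subset Q$.

\begin{claim}\label{ex1}
Let $V=Q$. There are real analytic $\Kl,R$ that satisfy the first two bounds
in \eqref{approx} for $j=0,1$, and $E=\OO(\|x\|^7)$, such that $K$ is not
differentiable on any $\Vr$.
\end{claim}

\begin{proof}
Put $t=1/x_1$, $\psi(t)=t^{-3}\sin^2(\pi t^4)$ and
\[
\Kl(x)=(x,0),\qquad R(x)=\Phi(x)+\big(0,(t+1)^{-4}\psi(t)\big).
\]
Then $R-\Phi=\OO(x_1^7)$ and $D(R-\Phi)=\OO(x_1^2)$, as required. In the
coordinates $t$ and $w=x_2t^4$, the maps $\Phi$ and $R$ send $(t,w)$ to
$(t+1,w)$ and to $(t+1,w+\psi(t))$, respectively. Therefore
\[
K(x)=\big(x_1,\,x_2+x_1^4S(1/x_1),\,0\big),\qquad
S(t)=\sum_{k\ge0}\psi(t+k)=\OO(t^{-2}).
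\]
The function $S$ is nonnegative and vanishes at every positive integer
$t_0$. For integers $k\ge t_0$, define $\tau_k>0$ by
$(k+\tau_k)^4=k^4+1/2$. Then $8k^3\tau_k\le1$, so
\[
S(t_0+\tau_k)\ge\psi(k+\tau_k)\ge(2k)^{-3}\ge\tau_k .
\]
Since $\tau_k\to0$, the function $S$ is not differentiable at its minimum
point $t_0$.
\end{proof}

\subsection{The order of the error}

The next example is a variant of the loss of differentiability shown in
\cite[Section 5.2]{BFM1}. Let $V=\{|x_2|<2x_1\}$ and
\[
R(x)=\Big(\frac{x_1}{\sqrt{1+2x_1^2}},\frac{x_2}{\sqrt{1+2x_2^2}}\Big),
\qquad F(x,y)=\big(R(x),\,y-x_1^6x_2^2\big).
\]
Now $N=3$, $p=(-x_1^3,-x_2^3)$, $a_p=b_p=1$, $A_p=0$, $B_p=3$ and
$\ell_0=6$. Hypothesis H3 follows from
$2(x_1-x_1^3)-|x_2-x_2^3|\ge6x_1^3$. Together with $\Kl(x)=(x,0)$, the map
$R$ is an approximate solution of order $8$ and class $\CC^\infty$.

\begin{claim}\label{ex2}
Although $F$, $\Kl$ and $R$ are analytic, $K$ is not $\CC^6$ on any $\Vr$.
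\end{claim}

\begin{proof}
Let $c_k=x_1^6(1+2kx_1^2)^{-3}$. We have $K(x)=(x,h(x))$, where
\[
h(x)=\sum_{k\ge0}\frac{c_kx_2^2}{1+2kx_2^2}
=x_2^2\sum_kc_k-2x_2^4\sum_kkc_k+x_2^6\sum_k\frac{4k^2c_k}{1+2kx_2^2}.
\]
Fix $x_1$ and let $x_2\to0$. The last term is $o(x_2^4)$ by dominated
convergence. It is not $\OO(x_2^6)$, because $\sum k^2c_k=\infty$. As $h$ is
even in $x_2$, Taylor's theorem shows that it is not $\CC^6$.
\end{proof}

\subsection{A domain with slits}

\begin{claim}\label{ex3}
For the map $F$ of Section~\ref{sec:ex1} there are a star-shaped set $V$
satisfying H1--H3 and an approximate solution of class $\CC^\infty$, with
$E=0$, such that $K_x$ is not injective on any $\Vr$.
\end{claim}

\begin{proof}
Remove from $Q$ the half-lines $\{x_1\ge2^{-i},\ 4x_2=(1-2^{-i})x_1\}$,
$i\ge1$. The remaining set $V$ is open, star-shaped and contains $W$. Let
$\xi_i$ be the point of the $i$-th half-line with $x_1=2^{1-i}$. Take small
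disjoint discs $D_i\subset Q\setminus\overline W$, centered at $\xi_i$, each
meeting the removed set exactly in a diameter. Let $\chi_i$ be a smooth
function with compact support in $D_i$, equal to $1$ near $\xi_i$.

Define $\phi=(0,\varepsilon_i\chi_i)$ on the lower half of $D_i$, and
$\phi=0$ on the rest of $V$. If $\varepsilon_i>0$ decreases fast enough,
$\phi$ is smooth on $V$ and all its derivatives are flat at $0$. Put
$\Kl(x)=(x+\phi(x),0)$ and $R(x)=\Phi(x+\phi(x))$. For small $x$ we have
$R(x)\in W$, where $\phi$ vanishes. Hence $E=0$ and $K=\Kl$. But $K_x$ takes
the same value at the two points $\xi_i\pm(0,\varepsilon_i/2)$.
\end{proof}

\section{Weak contraction}\label{sec:weak}

From now on the hypotheses of Theorem~\ref{main} are in force, and all radii
are less than $\min\{1,\varrho_0\}$.

\subsection{Preliminary facts}

If $M>N$ we include $q$ in $g$. This gives a map with $M=N$, $q=0$ and
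$B_q=0$, which satisfies H2. So we may assume that $M\le N$.

By Euler's identity, $(\Id-D_xp(x,0))x=(N+1)x-N(x+p(x,0))$. The norm of this
vector is at least $\|x\|+Na_p\|x\|^N$. Therefore
\begin{equation}\label{euler}
B_p\ge Na_p,\qquad\text{and so}\qquad \kappa>N\ge2,\quad r>N+1 .
\end{equation}

We write $\pi_1(x,y)=(x,0)$, $\pi_2(x,y)=(0,y)$, $N_1=N$ and $N_2=M$. The
index $\nu$ always takes the values $1,2$. In $\RR^{n+m}$ we use the norm
\[
\|(x,y)\|=\max\{\|x\|,\|y\|/\delta\},
\]
with $\delta>0$ to be chosen. Thus $\|T\|=\max_\nu\|\pi_\nu T\|$ for any
vector or multilinear map $T$. Taylor's theorem gives
\begin{align}
D^i\pi_\nu(F-\Id)(z)&=\OO(\|z\|^{N_\nu-i}),\qquad 0\le i\le r,\label{TF}\\
\pi_\nu DG(z)&=\pi_\nu\big(\Id-D(p,q)(z)\big)+\OO(\|z\|^{N_\nu}).\label{TG}
\end{align}
For $i\ge N_\nu$ the derivatives in \eqref{TF} are simply bounded. To obtain
\eqref{TG}, note that $G=\Id-(F-\Id)\circ G$ and $G(z)=z+\OO(\|z\|^2)$. Hence
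$\pi_\nu(G-\Id+(p,q))$ is a $\CC^r$ map of order $N_\nu+1$.

Finally, H1 and H3 imply that
\begin{equation}\label{inside}
x\in\Vr,\quad \|x'-x-p(x,0)\|<\min\{a_p,a_V\}\|x\|^N
\quad\Longrightarrow\quad x'\in\Vr .
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{zero}
If $\varrho$ is small, then $R(\Vr)\subset\Vr$ and $R^k\to0$ uniformly on
$\Vr$. Moreover, let $0<c\le1$ and let $v:\Vr\to[0,\infty)$ be a bounded
function such that
\[
v(x)\le(1-c\|x\|^{N-1})\,v(R(x)),\qquad x\in\Vr .
\]
Then $v=0$.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{inside}. The function
$\alpha(x)=(\|x\|-\|x+p(x,0)\|)/\|x\|^N$ takes values in $[a_p,b_p]$, and
\begin{equation}\label{alpha}
\|R(x)\|/\|x\|=1-\alpha(x)\|x\|^{N-1}+\OO(\|x\|^N).
\end{equation}
So, for small $\varrho$,
\begin{equation}\label{rate}
\tfrac12\le1-2b_p\|x\|^{N-1}\le\|R(x)\|/\|x\|\le1-\tfrac12a_p\|x\|^{N-1}.
\end{equation}
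The upper bound gives $R^k\to0$ uniformly. The lower bound then forces
$\prod_k(1-2b_p\|R^k(x)\|^{N-1})=0$, that is,
$\sum_k\|R^k(x)\|^{N-1}=\infty$. Consequently,
$v(x)\le\sup v\cdot\prod_k(1-c\|R^k(x)\|^{N-1})=0$.
\end{proof}

The next lemma is the inequality on which the proof rests. We set
\[
Z(x)=\{z:\|z-(x,0)\|\le\gamma\|x\|\},\qquad
\mu_j(x)=\|DR(x)\|^j\Big(\frac{\|R(x)\|}{\|x\|}\Big)^{\kappa-j},
\]
where the factor with $DR$ is absent if $j=0$.

\begin{lemma}\label{key}
Let $j\ge0$ satisfy $j\theta<\kappa-B_p/a_p$. If $j\ge1$, assume that the
approximate solution is of class $\CC^1$. Then there are
$c,\delta,\gamma,\varrho\in(0,1)$ such that, for $x\in\Vr$ and $z\in Z(x)$,
\begin{equation}\label{keyineq}
\|\pi_\nu DG(z)\|\,\mu_j(x)\le1-c\|x\|^{N_\nu-1},\qquad \nu=1,2 .
\end{equation}
In particular, $\|DG(z)\|\,\mu_j(x)\le1-c\|x\|^{N-1}$.
\end{lemma}

\begin{proof}
Choose $c$ with $3c\le a_p(\kappa-j\theta)-B_p$ and, if $M<N$, with
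$2c\le B_q$. Write $t=\|x\|^{N-1}$ and $\alpha=\alpha(x)$. By \eqref{alpha}
and the bound $\|DR(x)\|\le1-A_pt+\OO(\|x\|^N)$,
\[
\mu_j(x)\le1-\big(jA_p+(\kappa-j)\alpha\big)t+\OO(\|x\|^N).
\]
The definition of $d_p$ gives $A_p\ge\alpha A_p/d_p$, whatever the sign of
$A_p$. Hence
$jA_p+(\kappa-j)\alpha\ge\alpha(\kappa-j\theta)\ge B_p+3c$. For small $x$ we
get
\begin{equation}\label{mu}
\mu_j(x)\le1-(B_p+2c)t\le1 .
\end{equation}

By H2, $D_xq(x,0)=0$. So \eqref{TG} gives, for $z\in Z(x)$,
\begin{align*}
\|\pi_1DG(z)\|&\le\|\Id-D_xp(x,0)\|+\delta\|D_yp(x,0)\|
+C_\delta(\gamma+\|x\|)\|x\|^{N-1},\\
\|\pi_2DG(z)\|&\le\|\Id-D_yq(x,0)\|+C_\delta(\gamma+\|x\|)\|x\|^{M-1},
\end{align*}
with $C_\delta$ independent of $\gamma$. Taking first $\delta$, and then
$\gamma$ and $\varrho$, small enough,
\[
\|\pi_1DG(z)\|\le1+(B_p+c)t,\qquad
\|\pi_2DG(z)\|\le1-(B_q-c)\|x\|^{M-1}.
\]
Multiplying by \eqref{mu} proves \eqref{keyineq} for $\nu=1$. If $M=N$ the
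same computation works for $\nu=2$, because $-B_q<Na_p\le B_p$. If $M<N$ we
use $\mu_j\le1$ and $B_q-c\ge c$.
\end{proof}

\section{The invariant manifold. The differentiable case}\label{sec:diff}

We define
\[
H_0=\Kl,\qquad H_{k+1}=G\circ H_k\circ R,\qquad h_k=H_k-\Kl .
\]
We shall prove, by induction on $j$, the following statement.
\begin{itemize}
\item[$(P_j)$] There are $C_j$ and a radius $\varrho_{(j)}>0$ such that, on
$V_{\varrho_{(j)}}$, we have $\|D^jh_k(x)\|\le C_j\|x\|^{\kappa-j}$ for all
$k$, and $D^jh_k$ converges uniformly on compact sets.
\end{itemize}
Once the bound is known, the function
\[
v_j(x)=\|x\|^{j-\kappa}\limsup_{k,l\to\infty,\ x'\to x}
\|D^jh_k(x')-D^jh_l(x')\|
\]
is at most $2C_j$. By Cauchy's criterion, the convergence in $(P_j)$ is
equivalent to $v_j=0$.

\subsection{Existence and uniqueness}\label{sec:exist}

Take $c,\delta,\gamma$ from Lemma~\ref{key} with $j=0$. Let
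$\|E(x)\|\le C_E\|x\|^\ell$ and put $C_0=2C_E/c$. Both $F(\Kl(x))$ and
$\Kl(R(x))$ are of the form $(x,0)+\OO(\|x\|^2)$, and $\kappa>2$. We can
therefore choose $\varrho$ so small that, for $x\in\Vr$, the set $Z(x)$
contains $F(\Kl(x))$ and the closed ball of radius $C_0\|x\|^\kappa$ around
$\Kl(R(x))$. We also require that $\Kl(x)\in U$, that $Z(x)\subset F(U)$ and
that $\|DG\|\le2$ on $Z(x)$.

Suppose that $\|h_k(x)\|\le C_0\|x\|^\kappa$ on $\Vr$, as is the case for
$k=0$. Then $H_k(R(x))\in Z(x)$, so $H_{k+1}$ is defined, and
\[
h_{k+1}(x)=G\big(H_k(R(x))\big)-G\big(F(\Kl(x))\big)
=\mathcal A\,\big(h_k(R(x))-E(x)\big),
\]
where $\mathcal A$ is the average of $DG$ along a segment in $Z(x)$. By
\eqref{keyineq} and $\ell=\kappa+N-1$,
\[
\|\pi_\nu h_{k+1}(x)\|\le(1-c\|x\|^{N_\nu-1})\,C_0\|x\|^\kappa
+2C_E\|x\|^{\kappa+N-1}\le C_0\|x\|^\kappa .
\]
This is the bound in $(P_0)$. In the same way, for $z,z'\in Z(x)$,
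\begin{equation}\label{lip}
\frac{\|G(z)-G(z')\|}{\|x\|^\kappa}\le(1-c\|x\|^{N-1})\,
\frac{\|z-z'\|}{\|R(x)\|^\kappa}.
\end{equation}
We apply this to $z=H_k(R(x))$ and $z'=H_l(R(x))$. Since $R$ is continuous,
we obtain $v_0(x)\le(1-c\|x\|^{N-1})v_0(R(x))$, and Lemma~\ref{zero} gives
$v_0=0$. Thus $(P_0)$ holds. The limit $K=\lim H_k$ is continuous, takes
values in $U$, solves \eqref{inv} and satisfies
$\|K^>(x)\|\le C_0\|x\|^\kappa$.

Any solution $K:\Vr\to U$ of \eqref{inv} satisfies
\begin{equation}\label{spread}
K=G^k\circ K\circ R^k,\qquad k\ge0 .
\end{equation}
Let $\tilde K$ be another solution with $\tilde K-\Kl=\OO(\|x\|^\kappa)$.
For small $x$ we have $\tilde K(R(x))\in Z(x)$. By \eqref{lip},
Lemma~\ref{zero} applies to $v=\|K-\tilde K\|/\|x\|^\kappa$ on a smaller set
$V_{\varrho'}$. Hence $\tilde K=K$ there, and by \eqref{spread} on all of
$\Vr$.

\begin{remark}
If $U$ is not reduced to make $F$ injective, the same argument gives
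$\tilde K=K$ near $0$, and so $F^k\circ\tilde K=F^k\circ K$ on $\Vr$ for
large $k$. If $\tilde K$ is continuous, the set $\{\tilde K=K\}$ is then open
and closed, because $F^k$ is locally injective at each $K(x)$. Since $\Vr$ is
star-shaped, this set is all of $\Vr$.
\end{remark}

\subsection{The derivatives}

Let $s$ be as in (ii), so that all the $H_k$ are $\CC^s$. Let $1\le j\le s$
and assume $(P_0),\dots,(P_{j-1})$. The estimates below are uniform in $k$.

By the chain rule, $D^j(\Phi\circ u)$ is a sum of terms
$(D^i\Phi\circ u)[D^{j_1}u,\dots,D^{j_i}u]$, one for each partition of the
$j$ arguments into blocks of sizes $j_1,\dots,j_i\ge1$. We apply this rule to
the identity
\[
F\circ H_{k+1}-F\circ\Kl=h_k\circ R-E
\]
and separate the two terms that contain a $j$-th derivative of $h_k$ or
$h_{k+1}$:
\begin{equation}\label{chain}
(DF\circ H_{k+1})\,D^jh_{k+1}=(D^jh_k\circ R)[DR,\dots,DR]+\Gamma_k .
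\end{equation}
We claim that
\begin{equation}\label{Gamma}
\pi_\nu\Gamma_k=\OO(\|x\|^{\kappa-j+N_\nu-1}).
\end{equation}
Recall that $\kappa+N_\nu-1\le\ell$, that $\|R(x)\|$ is comparable to
$\|x\|$, and that $D^a\Kl$ and $D^aR$ are $\OO(\|x\|^{1-a})$. Up to sign, the
terms of $\Gamma_k$ are of four kinds.
\begin{enumerate}
\item[(a)] The term $D^jE=\OO(\|x\|^{\ell-j})$.
\item[(b)] The terms $(D^ih_k\circ R)[D^{j_1}R,\dots,D^{j_i}R]$ with $i<j$.
Some $j_a$ is at least $2$, and for it $D^{j_a}R=\OO(\|x\|^{N-j_a})$. So the
term is $\OO(\|x\|^{\kappa-i}\|x\|^{i-j+N-1})=\OO(\|x\|^{\ell-j})$.
\item[(c)] The terms $(D^iF\circ H_{k+1})[w_1,\dots,w_i]$ with $i\ge2$. Here
each $w_a$ is $D^{j_a}\Kl$ or $D^{j_a}h_{k+1}$, with $j_a<j$, and at least
one is of the second type. By \eqref{TF}, the $\nu$-th component is
$\OO(\|x\|^{N_\nu-i}\|x\|^{i-j+\kappa-1})$.
\item[(d)] The terms
$(D^iF\circ H_{k+1}-D^iF\circ\Kl)[D^{j_1}\Kl,\dots,D^{j_i}\Kl]$ with
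$i\ge1$. The entries in the bracket contribute $\OO(\|x\|^{i-j})$. The
$\nu$-th component of the first factor is $\OO(\|x\|^{N_\nu-i-1+\kappa})$.
For $i<r$ this follows from the mean value theorem, \eqref{TF} and $(P_0)$.
For $i=r$ it holds because the factor is bounded and the exponent is at most
$\ell-r\le0$.
\end{enumerate}
This proves \eqref{Gamma}.

Put $z_k=H_k\circ R=F\circ H_{k+1}$, so that $DG(z_k)$ is the inverse of
$DF\circ H_{k+1}$. Then \eqref{chain} becomes
\begin{equation}\label{rec}
D^jh_{k+1}=DG(z_k)\,(D^jh_k\circ R)[DR,\dots,DR]+DG(z_k)\Gamma_k .
\end{equation}
By $(P_0)$ we have $z_k(x)=(x,0)+\OO(\|x\|^2)$. By \eqref{TG},
$\pi_\nu DG(z_k)=\pi_\nu+\OO(\|x\|^{N_\nu-1})$, so $DG(z_k)\Gamma_k$ also
satisfies \eqref{Gamma}.

We now take $c,\delta,\gamma$ from Lemma~\ref{key} for this $j$. The change
of $\delta$ only affects the constants in the previous bounds. Choose
$\varrho_{(j)}\le\varrho_{(j-1)}$ and $C$ such that, on $V_{\varrho_{(j)}}$
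and for all $k$, inequality \eqref{keyineq} holds, $z_k(x)\in Z(x)$ and
$\|\pi_\nu DG(z_k)\Gamma_k\|\le C\|x\|^{\kappa-j+N_\nu-1}$. Let $C_j=C/c$. If
$\|D^jh_k\|\le C_j\|x\|^{\kappa-j}$, as is the case for $k=0$, then
\eqref{rec} gives
\[
\|\pi_\nu D^jh_{k+1}(x)\|\le(1-c\|x\|^{N_\nu-1})\,C_j\|x\|^{\kappa-j}
+C\|x\|^{\kappa-j+N_\nu-1}=C_j\|x\|^{\kappa-j}.
\]
This is the bound in $(P_j)$.

The maps $z_k$ and $\Gamma_k$ are continuous functions of $x$ and of the
derivatives of order less than $j$ of $h_k$ at $R(x)$ and of $h_{k+1}$ at
$x$. By the induction hypothesis, they converge uniformly on compact sets.
Subtracting \eqref{rec} for two indices $k,l\to\infty$, we find, uniformly on
compact sets,
\[
\|D^jh_{k+1}-D^jh_{l+1}\|\le
\|DG(z_k)\|\,\|DR\|^j\,\|(D^jh_k-D^jh_l)\circ R\|+o(1).
\]
By Lemma~\ref{key}, $v_j(x)\le(1-c\|x\|^{N-1})v_j(R(x))$. Lemma~\ref{zero}
gives $v_j=0$, and $(P_j)$ is proved.

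Thus $K$ is $\CC^s$ on $V_{\varrho_{(s)}}$, with the bounds stated in (ii).
Since $R^k(\Vr)\subset V_{\varrho_{(s)}}$ for large $k$, formula
\eqref{spread} shows that $K$ is $\CC^s$ on $\Vr$. This proves (ii).

\subsection{End of the proof of (i) and (iii)}

Suppose that $x\in\Vr$ and $x'=K_x(x)\in\Vr$. Since
$K(x)=(x,0)+\OO(\|x\|^2)$,
\[
K_x(R(x))=F_x(K(x))=x'+p(x',0)+\OO(\|x'\|^{N+1}).
\]
For small $\varrho$ this point lies in $\Vr$, by \eqref{inside}. By
induction, the $x$-component of $F^k(K(x))=K(R^k(x))$ lies in $\Vr$ for all
$k$. As $K(R^k(x))\to0$, we have $K(x)\in W^{\rm s}_{V,\varrho}$. This
completes (i).

If (ii) applies with $s=1$, then $DK=(\Id,0)^\top+\OO(\|x\|)$ and
$DR=\Id+\OO(\|x\|)$. So both maps are $\CC^1$ at the origin and, for small
$\varrho$, $K_x$ is a local diffeomorphism.

It remains to check injectivity. Suppose that $K_x(x)=K_x(x')$, with
$\|x'\|\le\|x\|$ and $d=\|x-x'\|>0$. Then $d=\OO(\|x\|^2)$. It suffices to
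join $x$ to $x'$ by a path in $V$ of length $\OO(d)$. Indeed, integrating
$DK_x-\Id$ along it gives $d=\OO(\|x\|d)$, which is impossible for small $x$.
If $V$ is convex near $0$ we use the segment.

If $V$ is a cone near $0$, we apply H3 at $\tau^{1/(N-1)}x$ and rescale. This
shows that $V$ contains the open ball of radius $a_V\tau\|x\|^N$ around
$x+\tau p(x,0)$, whenever $\tau>0$ and both $\|x\|$ and $\tau\|x\|^{N-1}$ are
small. Take $\tau=3d/(a_V\|x\|^N)$, so that $\tau\|x\|^{N-1}=\OO(\|x\|)$. The
polygonal path through
\[
x,\qquad x+\tau p(x,0),\qquad x'+\tau p(x',0),\qquad x'
\]
has length $\OO(d)$, and its middle side has length at most $2d$. It
therefore lies in $V$. This proves (iii).

\section{The analytic case}\label{sec:an}

Under the hypotheses of (iv), we show that the iteration of
Section~\ref{sec:exist} can be carried out on
$\Omega=\Omega(\varrho,\gamma)$, with $\gamma$ small and
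$\varrho\le\gamma^2$. Let $x=u+iw\in\Omega$, so that $\|x\|=\|u\|$, and put
$t=\|u\|^{N-1}$. Expanding the polynomial $p$ at $u$,
\[
R(x)=u+p(u,0)+i\big(\Id+D_xp(u,0)\big)w+\OO(\gamma^2\|u\|^N),
\]
with a constant independent of $\gamma$. For small $\gamma$, \eqref{inside}
gives $\re R(x)\in\Vr$. Moreover, since $A_p>b_p$,
\[
\|\im R(x)\|\le\gamma\|u\|\big(1-(A_p-C\gamma)t\big)
<\gamma\|u\|\big(1-(b_p+C\gamma^2)t\big)\le\gamma\|\re R(x)\|.
\]
Hence $R(\Omega)\subset\Omega$ and
$\|R(x)\|/\|x\|=1-\alpha(u)t+\OO(\gamma^2t)$. For small $\gamma$ this gives
\eqref{rate}, and therefore Lemma~\ref{zero}, on $\Omega$. It also gives
\eqref{mu} for $j=0$.

The maps $F$ and $G$ are holomorphic near $0$, and \eqref{TG} holds for
complex $z$. The complex ball $Z(x)$ lies within distance $2\gamma\|u\|$ of
$(u,0)$, and a real matrix has the same norm on complex vectors as on real
ones. So the bounds for $\|\pi_\nu DG(z)\|$ in the proof of Lemma~\ref{key}
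hold with $u$ in place of $x$. This proves \eqref{keyineq} on $\Omega$ for
$j=0$.

The proof of $(P_0)$ uses only these facts and \eqref{approx} for $j=0$.
After reducing $\varrho$, it shows that the holomorphic maps $H_k$ are
defined on $\Omega$ and converge uniformly on its compact subsets. Their
limit is holomorphic and coincides with $K$ on $\Vr$. This proves (iv) and
completes the proof of Theorem~\ref{main}. \qed

\end{document}
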